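\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}

\begin{document}

\begin{center}
\Large\bf Asymptotic results for nonlinear Hawkes processes\\ with singular kernels and vanishing intensities
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study nonlinear Hawkes processes with a large intensity function and a small exciting function, or equivalently the mean process of a large mean-field network. For every integrable exciting function, we prove a functional central limit theorem and a moderate deviation principle on the whole moderate range, with the process centered at its mean. Centering at the deterministic limit is valid for exciting functions in $L^{3/2}$, and this exponent is sharp. We prove the large deviation principle for exciting functions in $L^p$, $p>1$, and show that it can fail for $p=1$. We also obtain it for rectified intensity functions when the exciting function is bounded above, and show that it can fail otherwise. No subcriticality condition is used.
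\end{abstract}

\section{Introduction}

Let $N$ be a simple point process on $(0,\infty)$ and write $N_t=N(0,t]$. An intensity of $N$ is a nonnegative predictable process whose time integral compensates $N_t$. One calls $N$ a Hawkes process, started from an empty past, if it has the intensity
\[
\phi\Big(\int_{(0,t)}h(t-s)\,dN_s\Big).
\]
Here $\phi:\R\to[0,\infty)$ is the intensity function and $h$ is the exciting function, or kernel. Negative values of $h$ model inhibition. The linear model is due to Hawkes \cite{Hawkes} and the nonlinear one to Br\'emaud and Massouli\'e \cite{BM}.

The large time behavior has received the most attention. See \cite{Bacry,BT,HX} for the linear model and \cite{ZhuCLT,ZhuLDP,WZ} for the nonlinear one. Gao and Zhu \cite{GZ} considered a different regime, in which the horizon $T$ is fixed and $(\phi,h)$ is replaced by $(\phi/\e,\e h)$. If $N^\e$ is the resulting process and $\pi$ is a Poisson measure of unit intensity on $(0,\infty)^2$, then $Z^\e=\e N^\e$ can be realized as the solution of
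\begin{equation}\label{sde}
Z^\e_t=\e\int_0^t\!\!\int_0^\infty 1_{\{z\le\lambda^\e_s/\e\}}\,\pi(ds\,dz),\qquad
\lambda^\e_t=\phi(Y^\e_t),\qquad Y^\e_t=\int_{(0,t)}h(t-s)\,dZ^\e_s .
\end{equation}
For $\e=1/N$, this is the mean process of the $N$-dimensional network of Delattre, Fournier and Hoffmann \cite{DFH}, who proved a mean-field limit for locally square integrable $h$.

Gao and Zhu proved a functional central limit theorem, a large deviation principle and a moderate deviation principle for $Z^\e$ as $\e\to0$. All three require a bounded differentiable kernel. The last two also require that $\phi$ be bounded away from zero and that $\mathrm{Lip}(\phi)\int_0^T|h|<1$. Subsequent work treats richer observables under comparable regularity. The fluctuation theorems of Chevallier \cite{Chevallier}, Heesen and Stannat \cite{HS}, and Gao, Gao and Zhu \cite{GGZ} assume a H\"older continuous or differentiable kernel. The large deviation principle for the empirical measure in \cite{GZ2} assumes a nonnegative differentiable kernel, together with the two conditions just mentioned. These hypotheses exclude the singular kernels $t^{-\gamma}$. For large and moderate deviations they also exclude the usual model of inhibition, $\phi(x)=(1+x)^+$ with a signed kernel.

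It is natural to ask whether the three theorems hold for every integrable $h$ and every Lipschitz $\phi$, with one derivative of $\phi$ where the statement involves it. Our answer has three parts.
\begin{itemize}
\item The central limit theorem and the moderate deviation principle hold in this generality, once $Z^\e$ is centered at its mean.
\item With the centering of \cite{GZ}, at the limit $Z^0$, they do not. We find the exact order of $\E Z^\e-Z^0$ for smooth strictly convex $\phi$. For $h(t)=t^{-\gamma}$ the central limit theorem around $Z^0$ then holds if and only if $\gamma<2/3$.
\item The large deviation upper bound always holds. The lower bound holds for $h\in L^p$ with $p>1$, under a condition on the zeros of $\phi$ that allows $(1+x)^+$ when $h$ is bounded above. It can fail for $p=1$, even when $\phi\ge1$.
\end{itemize}

The proofs in \cite{GZ} integrate by parts in $Y^\e$ and control it uniformly in time. This is impossible for an unbounded kernel, since one jump makes $Y^\e$ unbounded. We control $Y^\e$ in $L^1[0,T]$ instead, and we represent the fluctuations exactly by the Clark--Ocone formula \cite{LP}. That formula and the associated add-one-point coupling have been applied to Hawkes processes in \cite{Torrisi,FPT,HHKR,CMR}. The resolvent description of the limit appears in \cite{HS}. The distinction between the two centerings arises for linear models, in other regimes, in \cite{HX,GWZ}. Moving a path away from the zeros of the rates is a known device for Markov jump processes \cite{SW,AAPR}.

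Section \ref{main} states the results on fluctuations, large deviations and moderate deviations, in that order. Section \ref{mean} translates them to networks, and Section \ref{proofs} contains the proofs.

\section{Main Results}\label{main}

We begin with the assumptions. The first is in force throughout.

\begin{assumption}\label{A1}
$h:[0,T]\to\R$ is Borel and integrable. The function $\phi:\R\to[0,\infty)$ is continuous, and $\phi(x)\le\alpha(1+|x|)$.
\end{assumption}

If $\phi$ is Lipschitz, the map $g\mapsto\phi(h*g)$ is a contraction of $L^1[0,T]$ and of $L^\infty[0,T]$ for suitable exponentially weighted norms. It therefore has a unique integrable fixed point $\lambda^0$, which is bounded. We set $Y^0=h*\lambda^0$ and $Z^0_t=\int_0^t\lambda^0_s\,ds$.

\begin{assumption}\label{A2}
$\phi$ is $\alpha$-Lipschitz. For almost every $t$, it is continuously differentiable in a neighborhood of $Y^0_t$.
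\end{assumption}

\begin{assumption}\label{A3}
Either $h\in L^p[0,T]$ for some $p>1$, or $\phi(x)=O(|x|^q)$ at infinity for some $q<1$.
\end{assumption}

\begin{assumption}\label{A4}
One of the following holds.

(a) For every $K>0$, $\inf\{\phi(x):x\in\R,\ -K\|h^-\|_\infty\le x\le K\|h^+\|_\infty\}>0$. The norms may be infinite.

(b) $h$ is bounded above, $\inf_{x\ge0}\phi(x)>0$, and $\phi$ is nondecreasing on $(-\infty,0]$.
\end{assumption}

We use the following notation.
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p[0,T]$, and $|B|$ is the Lebesgue measure of $B$. Integrals without limits are over $[0,T]$. The constants $c,C>0$ do not depend on $\e$.
\item $D[0,T]$ is the space of c\`adl\`ag paths, and $\mathcal{AC}_0$ is the set of absolutely continuous paths starting at $0$. Large deviation bounds in the uniform topology refer to sets in the $\sigma$-field generated by the coordinates. They imply the same bounds in the Skorokhod topology.
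\item $(h*dU)(t)=\int_{[0,t)}h(t-s)\,dU(s)$ and $(h\star f)(s)=\int_s^Th(t-s)f(t)\,dt$.
\item $M^\e_t=Z^\e_t-\int_0^t\lambda^\e_s\,ds$.
\item $r=\sum_{n\ge1}(\alpha|h|)^{*n}$. This series converges in $L^1[0,T]$, because $\int e^{-\theta t}\alpha|h(t)|\,dt<1$ for large $\theta$.
\item Under Assumption \ref{A2}, we put $\nu(t)=\phi'(Y^0_t)$ and
\[
\A g=\nu\cdot(h*g),\qquad \A^*f=h\star(\nu f),\qquad \K=(1-\A^*)^{-1}.
\]
The Neumann series of $\A$ and $\A^*$ are dominated through $r$. Hence $1-\A$ and $1-\A^*$ are invertible on every $L^p[0,T]$.
\end{itemize}

\subsection{Fluctuations}\label{secCLT}

Let $W$ be a standard Brownian motion and define
\begin{equation}\label{X}
X_t=\int_0^t(\K1_{[0,t]})(s)\sqrt{\lambda^0_s}\,dW_s .
\end{equation}
This Gaussian process satisfies $\E(X_t-X_s)^2\le C|t-s|$, so we may take it continuous.

\begin{theorem}\label{CLT}
Under Assumptions \ref{A1} and \ref{A2}, $(Z^\e-\E Z^\e)/\sqrt\e$ converges in distribution in $D[0,T]$ to $X$.
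\end{theorem}

\begin{remark}
For absolutely continuous $h$, the limit in \cite{GZ} is the solution of $dX=\nu\,(h*dX)\,dt+\sqrt{\lambda^0}\,dW$. Integrating $\K1_{[0,t]}$ against this equation and using the stochastic Fubini theorem gives \eqref{X}, so the two limits agree.
\end{remark}

To compare the two centerings, set
\[
\beta(\e)=\|\E Z^\e-Z^0\|_\infty,\qquad B(\e)=\int_0^T(T-t)\min\{|h(t)|,\e h(t)^2\}\,dt .
\]

\begin{theorem}\label{bias}
Suppose Assumptions \ref{A1} and \ref{A2} hold.

(i) $(Z^\e-Z^0)/\sqrt\e$ converges in distribution to $X$ if and only if $\beta(\e)=o(\sqrt\e)$. This is the case whenever $h\in L^2[0,T]$.

(ii) If $\phi$ has a Lipschitz derivative, then $\beta(\e)\le CB(\e)$. In particular, $\beta(\e)=o(\sqrt\e)$ whenever $h\in L^{3/2}[0,T]$.

(iii) If in addition $\phi\in C^2$, $\phi>0$ and $\phi''>0$, then $\beta(\e)\ge cB(\e)$ for small $\e$.
\end{theorem}

\begin{remark}\label{power}
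Take $\phi(x)=\log(1+e^x)$ and $h(t)=\pm t^{-\gamma}$ with $1/2<\gamma<1$. Then $\beta(\e)\asymp B(\e)\asymp\e^{1/\gamma-1}$, and the central limit theorem around $Z^0$ holds exactly when $\gamma<2/3$. Since $t^{-2/3}$ belongs to $L^p$ for all $p<3/2$, the exponent in (ii) cannot be lowered.
\end{remark}

\begin{remark}
The differentiability in Assumption \ref{A2} cannot be omitted. Let $\phi(x)=1+x^+$, $h=1_{[4,5)}-1_{[3,4)}$ and $T=6$. Then $N^\e$ is a Poisson process on $[0,3]$, and $Y^\e_t=2Z^\e_{t-4}-Z^\e_{t-5}-Z^\e_{t-3}$ on $[5,6]$. Up to an additive constant, the normalized increment over $[5,6]$ converges to $G+\int_5^6(2W_{t-4}-W_{t-5}-W_{t-3})^+dt$, where $G$ is Gaussian and independent of $W$. This is not Gaussian, by Cram\'er's decomposition theorem.
\end{remark}

Theorem \ref{CLT} rests on three lemmas, each under Assumptions \ref{A1} and \ref{A2}. The first is an exact martingale representation.

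\begin{lemma}\label{rep}
For every bounded Borel $f$ there is a predictable process $\Gamma^\e$ such that
\[
\int f\,d(Z^\e-\E Z^\e)=\int\Gamma^\e\,dM^\e,\qquad |\Gamma^\e|\le|f|+r\star|f| .
\]
Moreover, for each $\gamma>0$ there is $\delta>0$ such that $\sup_s|\Gamma^\e_s-\K f(s)|\le\gamma$ whenever $\e\le\delta$ and $\|Z^\e-Z^0\|_\infty\le\delta$.
\end{lemma}

The next two lemmas cover the Gaussian and moderate scales together. Let $a=a(\e)$ satisfy $\sqrt\e\le a\to0$, and put $X^\e=(Z^\e-\E Z^\e)/a$. Let $\Pi_j$ denote linear interpolation on the grid $T2^{-j}\mathbb Z$.

\begin{lemma}\label{laplace}
For every bounded Borel $f$,
\[
\lim_{\e\to0}\frac\e{a^2}\log\E\exp\Big(\frac{a^2}\e\int f\,dX^\e\Big)=\frac12\int(\K f)^2\lambda^0\,dt .
\]
\end{lemma}

\begin{lemma}\label{osc}
There are $c,C>0$ such that, for each large $j$ and all sufficiently small $\e$,
\[
\P\big(\|X^\e-\Pi_jX^\e\|_\infty>C2^{-j/4}\big)\le\exp(-c2^{j/2}a^2/\e).
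\]
\end{lemma}

\subsection{Large deviations}\label{secLDP}

Let $\ell(x;y)=x\log(x/y)-x+y$, with $\ell(0;y)=y$ and with $\ell(x;0)=\infty$ for $x>0$. As in \cite{GZ}, define
\[
I(\eta)=\int_0^T\ell\big(\eta'(t);\phi((h*\eta')(t))\big)\,dt
\]
for nondecreasing $\eta\in\mathcal{AC}_0$, and $I(\eta)=\infty$ otherwise. A rate function is called good if its level sets are compact.

\begin{theorem}\label{LDP}
Under Assumptions \ref{A1}, \ref{A3} and \ref{A4}, $Z^\e$ satisfies the large deviation principle on $D[0,T]$, in the uniform topology, with speed $1/\e$ and good rate function $I$.
\end{theorem}

Thus the principle holds for every $h\in L^p$, $p>1$, if $\inf\phi>0$. It holds for every bounded measurable $h$ if $\phi>0$, or if $\phi$ is nondecreasing with $\phi(0)>0$. Lipschitz continuity is not needed.

We divide the proof into three lemmas. Call a nondecreasing $\eta\in\mathcal{AC}_0$ \emph{regular} if $\eta'$ is bounded and, almost everywhere on $\{\eta'>0\}$, the function $h*\eta'$ takes values in a fixed compact subset of $\{\phi>0\}$.

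\begin{lemma}\label{upper}
Under Assumption \ref{A1}, $I$ is good for the uniform topology, and $\limsup_{\e\to0}\e\log\P(Z^\e\in F)\le-\inf_FI$ for every uniformly closed set $F$.
\end{lemma}

\begin{lemma}\label{lower}
Under Assumption \ref{A1}, $\liminf_{\e\to0}\e\log\P(\|Z^\e-\eta\|_\infty<\delta)\ge-I(\eta)$ for every regular $\eta$ and every $\delta>0$.
\end{lemma}

\begin{lemma}\label{approx}
Under Assumptions \ref{A1}, \ref{A3} and \ref{A4}, every $\eta$ with $I(\eta)<\infty$ is a uniform limit of regular paths $\eta_n$ with $\limsup_nI(\eta_n)\le I(\eta)$.
\end{lemma}

The following examples show, in turn, that one cannot drop Assumption \ref{A3}, the monotonicity in Assumption \ref{A4}(b), or the upper bound on $h$ there.

\begin{proposition}\label{counter}
The large deviation lower bound with rate function $I$ fails in each of these cases:

(i) $T=3/4$, for a certain $h\in L^1[0,T]$ and a certain $1$-Lipschitz $\phi\ge1$;

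(ii) any $T>0$, with $h\equiv-1$ and $\phi(x)=|1+x|$;

(iii) $T=13/4$, with $h(t)=t^{-1/2}-2$ and $\phi(x)=(1+x)^+$.
\end{proposition}

\begin{remark}
The positivity condition in \cite{GZ} is written as $\inf_{x\ge0}\phi(x)>0$. By (ii), for signed kernels this infimum must be read as including negative arguments. With that reading, the hypotheses of the large deviation theorem in \cite{GZ} imply ours. We do not claim that our conditions are necessary for each pair $(\phi,h)$. For instance, we have not settled the case in which $\phi$ is a sigmoid with infimum $0$ and $h$ is unbounded both above and below.
\end{remark}

\subsection{Moderate Deviations}\label{secMDP}

With the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, set
\[
J(\eta)=\frac12\int_0^T\frac{\big(\eta'(t)-\phi'(Y^0_t)(h*\eta')(t)\big)^2}{\lambda^0_t}\,dt
\]
for $\eta\in\mathcal{AC}_0$, and $J(\eta)=\infty$ otherwise.

\begin{theorem}\label{MDP}
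Suppose Assumptions \ref{A1} and \ref{A2} hold, and let $\sqrt\e\ll a(\e)\ll1$. Then $(Z^\e-\E Z^\e)/a(\e)$ satisfies the large deviation principle on $D[0,T]$, in the uniform topology, with speed $a(\e)^2/\e$ and good rate function $J$. The same is true of $(Z^\e-Z^0)/a(\e)$ if and only if $\beta(\e)=o(a(\e))$.
\end{theorem}

By Theorem \ref{bias}, centering at $Z^0$ is valid on the whole moderate range if $h\in L^2$, or if $h\in L^{3/2}$ and $\phi'$ is Lipschitz. In the example of Remark \ref{power}, it is valid exactly when $a(\e)\gg\e^{1/\gamma-1}$.

\section{Asymptotics for the mean process of a large network}\label{mean}

Let $Z^{N,1},\dots,Z^{N,N}$ be counting processes without common jumps, each with intensity $\phi(h*d\overline Z^N)$, where $\overline Z^N=N^{-1}\sum_iZ^{N,i}$. Their sum has intensity $N\phi(h*d\overline Z^N)$, so $\overline Z^N$ has the law of $Z^{1/N}$. This gives the following result.

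\begin{theorem}
Theorems \ref{CLT}, \ref{LDP} and \ref{MDP} hold for $\overline Z^N$, with $\e=1/N$, and $\|\E\overline Z^N-Z^0\|_\infty=\beta(1/N)$.
\end{theorem}

In the example of Remark \ref{power} with $\gamma>2/3$, the leading correction to the mean-field limit is therefore deterministic. It has order $N^{1-1/\gamma}$ and dominates the fluctuations. The proof of Proposition \ref{counter} needs only values of $\e$ of the form $1/N$, so those examples also apply to networks.

\section{Proofs}\label{proofs}

We omit the superscript $\e$ when no confusion can arise.

\subsection{Proofs for Section \ref{secCLT}}

We first collect estimates that are used in all three regimes. Iteration gives Gronwall's inequality in the form
\begin{equation}\label{gron}
0\le v\le b+\alpha|h|*v,\quad v,b\in L^1\quad\Longrightarrow\quad v\le b+r*b\quad\text{a.e.}
\end{equation}
Next, let $U$ be the distribution function of a finite signed measure on $[0,T]$. Given $\gamma>0$, choose $\tilde h\in C^1_c(0,T)$ with $\|h-\tilde h\|_1\le\gamma$. Since $\tilde h*dU=\tilde h'*U$, we obtain
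\begin{equation}\label{cont}
\|h*dU\|_1\le\gamma\,|dU|([0,T])+C_\gamma\|U\|_1 .
\end{equation}

\begin{lemma}\label{mom}
Let $k\ge0$ be integrable. There are $\theta_0,C>0$, depending only on $k$ and $T$, with the following property. Suppose a counting process $V$ has an intensity $v\le b+k*dV$, where $b\ge0$ is deterministic and integrable. Then, for every Borel $f$ with $0\le f\le\theta_0$,
\[
\E\exp\Big(\int f\,dV\Big)\le\exp\big(C\min\{\|b\|_1\|f\|_\infty,\ \|b\|_\infty\|f\|_1\}\big).
\]
\end{lemma}

\begin{proof}
Solve $u=2f+2k\star u$ by its Neumann series. Then $u\ge0$ and $\|u\|_p\le C\|f\|_p$ for $p=1,\infty$. Choose $\theta_0$ so that $u\le1$, which gives $\log(1+u)\ge u/2$. By Fubini's theorem,
\begin{equation}\label{weight}
\int\log(1+u)\,dV-\int uv\,dt\ge\int\Big(\frac u2-k\star u\Big)dV-\int ub\,dt=\int f\,dV-\int ub\,dt .
\end{equation}
The exponential of the left side is the terminal value of a positive local martingale started at $1$, so its mean is at most $1$.
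\end{proof}

Equation \eqref{sde} is solved one jump at a time, since any finite past produces an integrable intensity. Lemma \ref{mom} applies to $N^\e$ stopped at its $n$th jump, with $k=\alpha|h|$ and $b=\alpha/\e$. Letting $n\to\infty$ excludes explosion. We also have $\int f\lambda\,dt\le\alpha\|f\|_1+\int(k\star f)\,dZ$ for $f\ge0$. After decreasing $\theta_0$, we get, for $0\le f\le\theta_0$,
\begin{equation}\label{exp}
\E e^{\frac1\e\int f\,dZ}\le e^{C\|f\|_1/\e},\qquad \E e^{\frac1\e\int f\lambda\,dt}\le e^{C\|f\|_1/\e}.
\end{equation}
By \eqref{gron}, $\E\lambda_t\le C$ for almost every $t$. For bounded predictable $G$, the random variable
\[
\mathcal E(G)=\exp\Big(\frac1\e\int G\,dM-\frac1\e\int(e^G-1-G)\lambda\,dt\Big)
\]
has mean at most $1$. Its mean equals $1$ if $\sup|G|$ is small enough, because \eqref{exp} then provides an integrable bound on the corresponding local martingale.

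\begin{lemma}\label{LLN}
Let $\Phi(t,y)\ge0$ be Borel and Lipschitz in $y$, uniformly in $t$, with $\Phi(\cdot,0)$ bounded. Let $\eta\in\mathcal{AC}_0$ satisfy $\eta'=\Phi(\cdot,h*\eta')$, and let $\e_n\to0$. Suppose $Z^n$ is nondecreasing and deterministic on $[0,s_n]$, with $\sup_{t\le s_n}|Z^n_t-\eta(t)|\to0$. Suppose that afterwards it jumps by $\e_n$ at rate $\Phi(t,Y^n_t)/\e_n$, where $Y^n=h*dZ^n$. Then $\E\|Y^n-h*\eta'\|_1\to0$ and $\E\|Z^n-\eta\|_\infty\to0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{mom} to the jumps after $s_n$, with $\|b\|_1\le C/\e_n$. Jensen's inequality gives $\E Z^n_T\le C$. Put
\[
U^n_t=Z^n_t-\eta(t)-\int_0^t1_{\{u>s_n\}}\big(\Phi(u,Y^n_u)-\eta'(u)\big)\,du .
\]
This is the initial discrepancy, stopped at $s_n$, plus a martingale of variance $O(\e_n)$. Hence $\E\|U^n\|_\infty\to0$ by Doob's inequality. The expected total variation of $U^n$ is bounded, so \eqref{cont} gives $\E\|h*dU^n\|_1\to0$. Finally,
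\[
|Y^n-h*\eta'|\le|h*dU^n|+C|h|*|Y^n-h*\eta'| .
\]
Gronwall's inequality gives the first claim, and the definition of $U^n$ then gives the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rep}]
The Clark--Ocone formula \cite[Theorem 1.1]{LP} states that a square integrable functional $F$ of $\pi$ satisfies
\[
F-\E F=\iint\E'\big[F(\pi+\delta_{(s,z)})-F(\pi)\big]\,\big(\pi(ds\,dz)-ds\,dz\big).
\]
Here $\E'$ freezes $\pi$ before time $s$ and integrates out the rest. Take $F=\int f\,dZ$. The added atom has an effect only if $z\le\lambda_s/\e$. Let $Z^+$ and $Z^-$ be the continuations of the frozen past with and without a jump at $s$, both driven by $\pi$ after $s$. Write $Y^\pm=h*dZ^\pm$. The representation then holds with
\[
\Gamma_s=f(s)+\int_s^Tfq\,dt,\qquad q(t)=\e^{-1}\E'[\phi(Y^+_t)-\phi(Y^-_t)]\,1_{\{t>s\}} .
\]

Let $V$ count the atoms after $s$ that are accepted by exactly one of $Z^\pm$. Write $h_s(t)=h(t-s)1_{\{t>s\}}$. Then
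\begin{equation}\label{disc}
\e^{-1}|Y^+-Y^-|\le|h_s|+|h|*dV .
\end{equation}
The intensity of $V$ is $\e^{-1}|\phi(Y^+)-\phi(Y^-)|\le\alpha|h_s|+\alpha|h|*dV$. By Lemma \ref{mom}, $\E'V_T^2\le C$, uniformly in $\e$, $s$ and the past. Applying \eqref{gron} to the mean intensity of $V$ gives $|q(t)|\le r(t-s)$ a.e. This proves the bound on $\Gamma$.

For the last assertion, let $\tilde\nu_t=(\phi(Y^+_t)-\phi(Y^-_t))/(Y^+_t-Y^-_t)$, with $\tilde\nu_t=\nu(t)$ when $Y^+_t=Y^-_t$. Since $\e^{-1}\E'[Y^+-Y^-]=h_s+h*q$, we have
\[
q-\A q=\nu h_s+R,\qquad R(t)=\e^{-1}\E'\big[(\tilde\nu_t-\nu(t))(Y^+_t-Y^-_t)\big].
\]
Using $f=(1-\A^*)\K f$, we find
\[
\Gamma_s=f(s)+\int\K f\,(q-\A q)\,dt=f(s)+\A^*\K f(s)+\int R\,\K f\,dt=\K f(s)+\int R\,\K f\,dt .
\]
It suffices to show that $\|R\|_1\to0$ along any sequence of parameters $\e\to0$, times $s$ and pasts with $\sup_{u<s}|Z_u-Z^0_u|\to0$.

By Lemma \ref{LLN}, $\E'\|Y^\pm-Y^0\|_1\to0$. Fix $\gamma>0$. By Assumption \ref{A2}, the set $S=\{t:|\tilde\nu_t-\nu(t)|>\gamma\}$ satisfies $\E'|S|\to0$. Put $\omega(m)=\sup_{|E|\le m}\int_E|h|$. This function is bounded and tends to $0$ as $m\to0$. By \eqref{disc},
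\[
\|R\|_1\le\gamma\|h\|_1\E'[1+V_T]+2\alpha\,\E'[(1+V_T)\,\omega(|S|)].
\]
The last term tends to $0$ by the Cauchy--Schwarz inequality, and $\gamma$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{laplace}]
Write $S=\int\Gamma\,dM$, $\sigma^2=\int(\K f)^2\lambda^0\,dt$ and
\[
Q(\theta)=a^{-2}\int(e^{\theta a\Gamma}-1-\theta a\Gamma)\lambda\,dt .
\]
We claim that, for all real $\theta$ and $\kappa$,
\begin{equation}\label{Q}
\frac\e{a^2}\log\E e^{\kappa a^2Q(\theta)/\e}\longrightarrow\frac{\kappa\theta^2\sigma^2}2 .
\end{equation}
Fix $\gamma>0$. By Lemma \ref{rep} and \eqref{cont}, there is $\delta>0$ such that $|Q(\theta)-\theta^2\sigma^2/2|\le\gamma$ on the event $\{\|Z-Z^0\|_\infty\le\delta\}$, for small $\e$. The function $I$ vanishes only at $Z^0$. Hence Lemma \ref{upper}, whose proof uses only the preliminary estimates above, bounds the probability of the complement by $e^{-c/\e}$.

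We always have $0\le Q(\theta)\le C\int\lambda\,dt$. By \eqref{exp} and the Cauchy--Schwarz inequality, the complement contributes at most $e^{(Ca^2-c/2)/\e}$ to the expectation in \eqref{Q}. Since $a\to0$ and $a^2/\e\ge1$, the claim follows.

Let $p,p'>1$ be conjugate exponents. For small $\e$ we have $\E\mathcal E(pa\Gamma)=\E\mathcal E(a\Gamma/p)=1$. H\"older's inequality gives
\[
\E e^{aS/\e}\le\big(\E e^{(p'/p)a^2Q(p)/\e}\big)^{1/p'},\qquad
1\le\big(\E e^{aS/\e}\big)^{1/p}\big(\E e^{-p'a^2Q(1/p)/\e}\big)^{1/p'}.
\]
By \eqref{Q}, all limit points of $\e a^{-2}\log\E e^{aS/\e}$ lie in $[\sigma^2/(2p),\,p\sigma^2/2]$. Let $p\downarrow1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
Suppose $\sup|f|$ is small and put $\bar f=|f|+r\star|f|$. Lemma \ref{rep}, the bound $\E\mathcal E(2\Gamma)\le1$, the Cauchy--Schwarz inequality and \eqref{exp} give
\begin{equation}\label{subg}
\E e^{\frac1\e\int f\,d(Z-\E Z)}\le\big(\E e^{\frac4\e\int\bar f^2\lambda\,dt}\big)^{1/2}\le e^{C\|f\|_2^2/\e}.
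\end{equation}
Let $i_\e$ be the least integer with $2^{-i_\e}\le a^{6/5}$. For a dyadic interval $(u,v]$ of length $T2^{-i}$ with $i\le i_\e$, take $f=\pm c_1a2^{3i/4}1_{(u,v]}$, where $c_1$ is a small constant. This is allowed in \eqref{subg}, because $a2^{3i/4}\le Ca^{1/10}$. Markov's inequality yields
\[
\P(|X^\e_v-X^\e_u|>2^{-i/4})\le2\exp(-2c2^{i/2}a^2/\e).
\]
Sum this over all dyadic intervals of levels $j\le i\le i_\e$. As $a^2/\e\ge1$, the sum is at most $\exp(-c2^{j/2}a^2/\e)$ when $j$ is large.

Outside the union of these events, summing increments gives $|X^\e-\Pi_jX^\e|\le C2^{-j/4}$ on the grid of level $i_\e$. Let $u<v$ be neighbors in that grid. Since $Z$ is nondecreasing and $\E(Z_v-Z_u)\le Ca^{6/5}$,
\[
X^\e_u-Ca^{1/5}\le X^\e_t\le X^\e_v+Ca^{1/5}\qquad(u\le t\le v).
\]
For small $\e$, the bound therefore extends to all of $[0,T]$, with a larger $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
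Take $a=\sqrt\e$. Lemma \ref{laplace}, applied to step functions, shows that the moment generating functions of the finite-dimensional distributions converge to those of $X$. Hence $\Pi_jX^\e$ converges in distribution to $\Pi_jX$. Also $\Pi_jX\to X$ uniformly, almost surely. Lemma \ref{osc} and \cite[Theorem 3.2]{Bill} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bias}]
Put $\Delta=Y-Y^0$, $\xi=h*dM$ and $m=\E\lambda-\lambda^0$. From $\Delta=\xi+h*(\lambda-\lambda^0)$ and \eqref{gron},
\begin{equation}\label{Dxi}
|\Delta|\le|\xi|+r*|\xi|,\qquad|\xi|\le|\Delta|+\alpha|h|*|\Delta| .
\end{equation}
Since $\E\Delta=h*m$, we have $m=\A m+\rho$, where
\[
\rho(t)=\E\big[\phi(Y^0_t+\Delta_t)-\phi(Y^0_t)-\nu(t)\Delta_t\big].
\]
Consequently,
\begin{equation}\label{brho}
\beta(\e)\le\|m\|_1\le C\|\rho\|_1 .
\end{equation}

(i) The condition $\beta(\e)=o(\sqrt\e)$ is sufficient by Theorem \ref{CLT}. Conversely, suppose that both centerings give the limit $X$. Let $t_\e$ maximize $|\E Z_t-Z^0_t|$, and pass to a subsequence on which $t_\e\to t$. The two normalized processes at time $t_\e$ both converge in law to $X_t$. They differ by $\pm\beta(\e)/\sqrt\e$, which must therefore tend to $0$.

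If $h\in L^2$, then $\E\xi_t^2\le C\e$, and \eqref{Dxi} gives $\E\|\Delta\|_2^2\le C\e$. The expression averaged in $\rho$ is $\Delta_t$ times a bounded factor that tends to $0$ in $\P\otimes dt$ measure. The Cauchy--Schwarz inequality gives $\|\rho\|_1=o(\sqrt\e)$.

(ii) Let $\Psi(y)=\sqrt{1+y^2}-1\asymp\min\{|y|,y^2\}$. This function is convex, and $\Psi(Ly)\le L^2\Psi(y)$ for $L\ge1$. By \eqref{Dxi} and Jensen's inequality,
\begin{equation}\label{Psi}
c\int\Psi(\xi_t)\,dt\le\int\Psi(\Delta_t)\,dt\le C\int\Psi(\xi_t)\,dt .
\end{equation}
Fix $t$ and consider the martingale $\xi_{t,u}=\int_0^uh(t-s)\,dM_s$, $u\le t$. Put $\Theta(y,z)=\Psi(y+z)-\Psi(y)-\Psi'(y)z$. It\^o's formula for processes of finite variation gives
\begin{equation}\label{ito}
\E\Psi(\xi_{t,u})=\frac1\e\int_0^u\E\big[\Theta(\xi_{t,s},\e h(t-s))\,\lambda_s\big]\,ds .
\end{equation}
Since $0\le\Theta(y,z)\le C\Psi(z)$, it follows that
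\begin{equation}\label{xib}
\E\Psi(\xi_{t,u})\le C\int_0^t\min\{|h(s)|,\e h(s)^2\}\,ds .
\end{equation}
If $\phi'$ is Lipschitz, then $|\rho(t)|\le C\E\Psi(\Delta_t)$. Now \eqref{brho}, \eqref{Psi} and \eqref{xib} give $\beta(\e)\le CB(\e)$. Finally, $\e^{-1/2}\min\{|h|,\e h^2\}$ is at most $|h|^{3/2}$ and tends to $0$ pointwise. Thus $B(\e)=o(\sqrt\e)$ for $h\in L^{3/2}$.

(iii) By \eqref{xib} and dominated convergence, $\E|\xi_{t,u}|\to0$ uniformly in $u\le t\le T$. By \eqref{Dxi}, $\E|\Delta_s|\to0$ in $L^\infty[0,T]$. So for small $\e$ and almost every $s\le t$, the event $\{|\xi_{t,s}|\le1,\ |\Delta_s|\le1\}$ has probability at least $1/2$. On this event $\lambda_s\ge c$, because $Y^0$ is bounded and $\phi>0$.

Moreover, $\Theta(y,z)\ge c\Psi(z)$ for $|y|\le1$. This follows from $\Psi''>0$ when $|z|\le1$, and then from convexity in $z$ when $|z|>1$. Hence \eqref{ito} gives $\int\E\Psi(\xi_t)\,dt\ge cB(\e)$. The same convexity argument, applied to $\phi$, gives $\rho(t)\ge c\E\Psi(\Delta_t)\ge0$. By \eqref{Psi}, $\|\rho\|_1\ge cB(\e)$.

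On the other hand, \eqref{cont} and \eqref{brho} give
\[
\|\rho\|_1=\int(m-\A m)\,dt\le\beta(\e)+\alpha\|h*m\|_1\le C\gamma\|\rho\|_1+C'_\gamma\,\beta(\e).
\]
Choosing $\gamma$ small yields $\|\rho\|_1\le C\beta(\e)$.
\end{proof}

\subsection{Proofs for Section \ref{secLDP}}

Theorem \ref{LDP} follows at once from Lemmas \ref{upper}, \ref{lower} and \ref{approx}. In their proofs we use the identity
\begin{equation}\label{dual}
\ell(x;y)=\sup_{\theta\in\R}\{\theta x-(e^\theta-1)y\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{upper}]
Let $\mathcal M$ be the space of finite measures on $[0,T]$ with the weak topology, and identify a measure with its distribution function. By \eqref{cont}, the map $\eta\mapsto h*d\eta$ is continuous from $\mathcal M$ to $L^1$. So is $\eta\mapsto\phi(h*d\eta)$, because $\phi$ is continuous and grows at most linearly. Thus, for $f\in C[0,T]$, the functional
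\[
G_f(\eta)=\int f\,d\eta-\int(e^f-1)\,\phi(h*d\eta)\,dt
\]
is continuous on $\mathcal M$. Also $\E e^{G_f(Z)/\e}=\E\mathcal E(f)\le1$.

By Lusin's theorem, $\sup_fG_f(\eta)$ does not change if $f$ ranges over all bounded Borel functions. This supremum is infinite if $d\eta$ has a singular part. Otherwise it is computed pointwise from \eqref{dual}. Hence $I=\sup_fG_f$, and $I$ is lower semicontinuous on $\mathcal M$. The computation \eqref{weight}, with $f=\theta_0$ and $k=\alpha|h|$, gives
\[
I(\eta)\ge G_{\log(1+u)}(\eta)\ge\theta_0\eta(T)-C .
\]
The level sets of $I$ are therefore weakly compact.

If $I(\eta)>L$, then some $G_f$ exceeds $L$ on a neighborhood of $\eta$, and this neighborhood has probability at most $e^{-L/\e}$. A finite covering gives the upper bound for weakly compact sets. It extends to weakly closed sets, since $\P(Z_T>K)\le e^{(C-\theta_0K)/\e}$ by \eqref{exp}.

Finally, weak convergence to a path in $\mathcal{AC}_0$ implies uniform convergence, by P\'olya's theorem. So the level sets of $I$ are uniformly compact. For the same reason, if $F$ is uniformly closed, every point of finite rate in the weak closure of $F\cap\mathcal M$ belongs to $F$. Applying the upper bound to this closure finishes the proof.
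\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Put $g=\eta'$. Choose a Lipschitz function $\chi:\R\to[0,1]$, with compact support in $\{\phi>0\}$, such that $g=g\,\chi(h*g)$ a.e. Let $\mathbb Q^\e$ be the law under which $N^\e$ has intensity $g(t)\chi(Y_t)/\e$, and let $\P^\e$ be its original law. By Lemma \ref{LLN}, the event $E=\{\|Z-\eta\|_\infty<\delta\}$ satisfies $\mathbb Q^\e(E)\to1$. The same lemma gives $\E_{\mathbb Q^\e}\|Y-h*g\|_1\to0$.

The likelihood formula for point processes \cite[Chapter VI]{Bremaud} shows that $\mathbb Q^\e\ll\P^\e$, with relative entropy $H^\e$ given by
\[
\e H^\e=\E_{\mathbb Q^\e}\int\ell\big(g(t)\chi(Y_t);\phi(Y_t)\big)\,dt .
\]
The integrand is continuous in $Y_t$ and is at most $C(1+|Y_t|)$. Hence $\e H^\e\to I(\eta)$. The entropy inequality $\log\P^\e(E)\ge-(H^\e+\log2)/\mathbb Q^\e(E)$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
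Write $g=\eta'$, $x=h*g$ and $y=\phi(x)$. Note that $y>0$ a.e.\ on $\{g>0\}$. By Assumption \ref{A3} and Young's inequality, $y\in L^{1+\sigma}$ for some $\sigma>0$. Taking $\theta=\sigma\log(1+y)$ in \eqref{dual} gives
\[
\sigma g\log(1+y)\le\ell(g;y)+(1+y)^{1+\sigma}.
\]
Since $g\log g\le\ell(g;y)+g\log(1+y)+g$, the function $g\log g$ is integrable. So is $g\log^+(1/y)$, which is at most $\ell(g;y)+1$.

Let $\eta_n'=g_n=\theta_n(g\wedge n)$, where $\theta_n\le1$ tends to $1$ and is chosen below. Then $\eta_n\to\eta$ uniformly. Each $x_n=h*g_n$ is bounded, $|x_n|\le|h|*g$, and $x_n\to x$ a.e. We will arrange that $\eta_n$ is regular and that
\begin{equation}\label{dom}
\phi(x_n)\ge\min\{y,c\}\quad\text{a.e.}
\end{equation}
Granting this, consider
\[
I(\eta_n)=\int\big(g_n\log g_n-g_n+\phi(x_n)\big)\,dt+\int g_n\log\frac1{\phi(x_n)}\,dt .
\]
The first integral converges by dominated convergence. By \eqref{dom}, the second integrand is bounded above by a fixed integrable function. Fatou's lemma then gives $\limsup_nI(\eta_n)\le I(\eta)$.

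Under Assumption \ref{A4}(a), take $\theta_n=1$. Then $x_n$ lies between $-\|g\|_1\|h^-\|_\infty$ and $\|g\|_1\|h^+\|_\infty$. This gives both regularity and \eqref{dom}.

Under Assumption \ref{A4}(b), choose $\delta>0$ with $c=\inf_{[-\delta,\infty)}\phi>0$. Put $\rho_n=\|h^+\|_\infty\|(g-n)^+\|_1$ and, for large $n$, $\theta_n=1-4\rho_n/\delta-1/n$. Then $x_n\ge\theta_nx-\rho_n$. Treating the cases $x\le-\delta/2$ and $x>-\delta/2$ separately, we get
\[
x_n\ge\min\{x+\delta/(2n),\,-\delta\}.
\]
Monotonicity of $\phi$ on $(-\infty,0]$ now gives \eqref{dom}. The set $\{\phi>0\}$ is an interval $(x_*,\infty)$ with $-\infty\le x_*<-\delta$, and $x>x_*$ a.e.\ on $\{g>0\}$. The last display therefore also shows that $\eta_n$ is regular.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}(ii) and (iii)]
In (ii), take $\e=1/N$. The intensity vanishes when $Z$ reaches $1$, so $\P(Z_T>1)=0$. However, $\eta(t)=2t/T$ has $\eta(T)>1$ and $I(\eta)<\infty$.

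In (iii), let $\eta'(t)=8\cdot1_{[0,1/4]}(t)+4(t-3)^{-1/2}1_{(3,T]}(t)$ and $x=h*\eta'$. The function $x$ is bounded, and direct computation gives
\[
x\ge0\ \text{ on }[0,\tfrac14],\qquad x\le-2\ \text{ on }[2,3],\qquad x\ge4\pi-12>0\ \text{ on }(3,T].
\]
Thus $I(\eta)<\infty$. Suppose $\|Z-\eta\|_\infty\le\delta$, with $\delta$ small. By \eqref{cont}, $\|Y-x\|_1<1$. Hence $Y_t<-1$ at some $t\in[2,3]$ that is not a jump time. As $h$ is decreasing on $(0,T]$, the process $Y$ decreases between jumps, so no further jump occurs. This contradicts $\eta(T)-\eta(3)=4$. A neighborhood of $\eta$ therefore has probability $0$ for every $\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}(i)]
We build a path of low cost from infinitely many bursts, each exciting the next. Along a suitable sequence of values of $\e$, the process is unable to start this cascade.

\emph{Step 1: construction.} Let $b\ge1$ be a large constant. For $k\ge1$, put $s_k=2^{-k}$ and $d_k=2^{-k-1}$. Put $\kappa_1=2^{14}$ and $m_1=b$, and for $k\ge2$ put $\kappa_k=2^{-k}$ and $m_k=16^{-k}$. We will choose $\e_0,n_1,\e_1,n_2,\dots$ in this order. Each $n_k$ is a power of $2$, and the $\e_k$ decrease to $0$ in the set $\{4\cdot16^{-i}:i\ge1\}$. Write
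\[
w_k=1/n_k,\qquad H_k=\kappa_kn_k,\qquad y_k=m_{k+1}H_k,\qquad H_0=1 .
\]
The $n_k$ will grow so fast that
\begin{equation}\label{growth}
w_k\le2^{-k-4},\qquad w_{k+1}\le w_k^2/2,\qquad\min\{m_{k+1},\e_{k-1}\}H_k\ge40\,bH_{k-1}.
\end{equation}
For every power of two $n$, the Rudin--Shapiro signs $\sigma_j=\pm1$ satisfy $|\sum_{j<n}\sigma_je^{ij\theta}|\le\sqrt{2n}$ for all real $\theta$; see \cite{Rudin}. Define
\[
h_k=H_k\sum_{j=0}^{n_k-1}\sigma_j1_{[d_k+jw_k^2,\,d_k+(j+1)w_k^2)},\qquad
\psi_k(x)=\Big(\frac{y_k}2-\big||x|-y_k\big|\Big)^+ .
\]
Then $\|h_k\|_1=\kappa_k$, and the Fourier transform of $h_k$ is bounded by $\kappa_k\sqrt{2/n_k}$. The $h_k$ have disjoint supports, and so do the $\psi_k$. Set
\[
h=\sum_kh_k,\qquad\phi=1+\sum_k\psi_k .
\]
Thus $h\in L^1$, $\phi$ is $1$-Lipschitz, and $1\le\phi(x)\le1+|x|$. Let $h^K,\phi^K,I^K,\P^K$ refer to the model with both sums restricted to $k\le K$. Put $c_K=\inf\{I^K(\zeta):\zeta(T)\ge b\}$. For $K=0$ the process is Poisson, so $c_0=\ell(b;T)\ge b\log b-b$.

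\emph{Step 2: a path of low cost.} Let
\[
E_k=\bigcup_{j=0}^{n_k-1}\big[s_k+(j+\tfrac12)w_k^2,\ s_k+(j+1)w_k^2\big),\qquad g_k=\frac{2m_k}{w_k}1_{E_k},\qquad\eta'=g=\sum_kg_k .
\]
Then $\|g_k\|_1=m_k$ and $b<\eta(T)\le2b$. Fix $t\in E_k$. Since $s_{k+1}+d_k=s_k$ and $w_{k+1}\le w_k^2/2$, we have $|h_k*g_{k+1}(t)|=y_k$.

The terms $h_i*g$ with $i<k$ contribute at most $2bH_{k-1}$ in total. The function $h_i*g_j$ is supported in $d_i+s_j+[0,w_i+w_j]$. So the only other terms with $i\ge k$ that can be nonzero at $t$ have $j=k$ and $d_i\le w_k$. Together they contribute at most $\|g_k\|_\infty\cdot4w_k\le8b$. By \eqref{growth}, $|h*g(t)|$ is within $y_k/4$ of $y_k$, and hence $\phi(h*g(t))\ge y_k/4$. Therefore, on $E_k$,
\[
\frac{g}{\phi(h*g)}\le\frac{8m_k}{m_{k+1}\kappa_k}=\begin{cases}b/8,&k=1,\\2^{k+7},&k\ge2.\end{cases}
\]
Since $h_1*g_1$ vanishes on $[0,T]$, we also have $\int\phi(h*g)\,dt\le b/2+C$. It follows that $I(\eta)\le b\log b-2b+C$, where $C$ is an absolute constant. Fix $b$ so large that
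\begin{equation}\label{cheap}
I(\eta)\le c_0-3 .
\end{equation}

\emph{Step 3: for fixed $n_1,\dots,n_K$, we have $\liminf_{n_{K+1}\to\infty}c_{K+1}\ge c_K$.} Let $n=n_{K+1}\to\infty$ along a subsequence. Suppose $f_n\ge0$ satisfy
\[
\int f_n\,dt\ge b,\qquad\int\ell\big(f_n;\phi^{K+1}(x_n)\big)\,dt\le L<\infty,\qquad x_n=h^{K+1}*f_n .
\]
The kernels $h^{K+1}$ are bounded in $L^1$ and vanish on $[0,d)$, where $d=d_{K+1}$. So if $(f_n)$ is uniformly integrable on $[0,ld]$, then $(x_n)$ is uniformly integrable on $[0,(l+1)d]$. The same is then true of $(f_n)$, because \eqref{dual} gives
\[
\theta\int_Sf_n\,dt\le L+e^\theta\int_S(1+|x_n|)\,dt
\]
for every Borel set $S$ and every $\theta>0$. By induction on $l$, both sequences are uniformly integrable on $[0,T]$. By Plancherel's theorem, for every $R>0$,
\[
\|h_{K+1}*f_n\|_1\le\kappa_{K+1}\big(R\sqrt{2/n}+\|(f_n-R)^+\|_1\big).
\]
The left side therefore tends to $0$.

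Pass to a subsequence on which $f_n\to f$ weakly in $L^1$. By \eqref{cont}, $x_n\to h^K*f$ in $L^1$. Also $\psi_{K+1}(x_n)\le|x_n|1_{\{|x_n|\ge y_{K+1}/2\}}\to0$ in $L^1$. Hence $\phi^{K+1}(x_n)\to\phi^K(h^K*f)$ in $L^1$. The formula $I^K=\sup G$ from the proof of Lemma \ref{upper} shows that the primitive of $f$ has $I^K$-cost at most $L$. Since $\int f\,dt\ge b$, we get $c_K\le L$.

\emph{Step 4: choice of the parameters.} Suppose $n_1,\dots,n_K$ have been chosen with $c_K\ge c_0-1+2^{-K}$. By Lemma \ref{upper}, we can choose $\e=\e_K$ so small that
\[
\P^K(Z^\e_T\ge b)\le e^{-(c_0-2)/\e}.
\]
Put $L=\lceil b/\e\rceil$. Using Step 3, choose $n_{K+1}$ so large that \eqref{growth} holds, that $c_{K+1}\ge c_K-2^{-K-1}$, and that
\begin{equation}\label{small}
3Lw_{K+1}\|\phi^K\|_\infty/\e\le e^{-c_0/\e}.
\end{equation}

\emph{Step 5: comparison of the two models at $\e=\e_K$.} Consider a past with fewer than $L$ points, whose gaps all exceed $w_{K+1}$. Call $j>K$ active at time $t$ if $h_j(t-\tau)\ne0$ for some point $\tau$. If no $j$ is active, then $Y_t=(h^K*dZ)(t)$ and $|Y_t|\le bH_K<y_{K+1}/2$. The full and truncated models then have the same intensity.

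Otherwise, let $j$ be the largest active index. Exactly one point contributes through $h_j$, so by \eqref{growth},
\[
\big||Y_t|-\e H_j\big|\le bH_{j-1}\le\e H_j/40 .
\]
As $\e/m_{j+1}\notin(1/4,4)$, the value $Y_t$ lies outside the support of $\psi_j$. By \eqref{growth}, it also lies outside the supports of all the other $\psi_i$. Hence $\phi(Y_t)=1$. The set of times at which some index is active has measure at most $2Lw_{K+1}$.

Drive both models by the same $\pi$, up to the $L$th point. Say that the coupling fails when an atom is accepted by only one model, or when a gap of length at most $w_{K+1}$ appears. Until failure, both intensities are at most $\|\phi^K\|_\infty/\e$. Failure can occur only on a predictable set of times of measure at most $3Lw_{K+1}$. By \eqref{small}, it has probability at most $e^{-c_0/\e}$. Consequently,
\[
\P(Z^{\e_K}_T>b)\le2e^{-(c_0-2)/\e_K}\qquad\text{for every }K.
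\]
In view of \eqref{cheap}, the lower bound fails for the open set $\{\zeta:\zeta(T)>b\}$.
\end{proof}

\subsection{Proofs for Section \ref{secMDP}}

\begin{proof}[Proof of Theorem \ref{MDP}]
For $v\in L^2[0,T]$, let $\eta_v\in\mathcal{AC}_0$ have derivative $(1-\A)^{-1}(\sqrt{\lambda^0}\,v)$. Then
\[
J(\eta)=\inf\{\tfrac12\|v\|_2^2:\eta_v=\eta\},\qquad\eta_v(t)=\int(\K1_{[0,t]})\sqrt{\lambda^0}\,v\,ds .
\]
The linear map $v\mapsto\eta_v$ is bounded into $H^1[0,T]$, hence compact into $C[0,T]$. So $J$ is good.

Apply Lemma \ref{laplace} to step functions on the grid of level $j$. The limit is a finite quadratic form, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies. By the display above, its Legendre transform is
\[
J_j(\zeta)=\inf\{J(\eta):\Pi_j\eta=\zeta\}.
\]
Thus $\Pi_jX^\e$ satisfies the large deviation principle with speed $a^2/\e$ and rate function $J_j$.

For the lower bound, let $J(\eta)<\infty$ and $\delta>0$. For large $j$,
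\[
\P(\|X^\e-\eta\|_\infty<3\delta)\ge\P(\|\Pi_jX^\e-\Pi_j\eta\|_\infty<\delta)-\P(\|X^\e-\Pi_jX^\e\|_\infty>\delta).
\]
The first term on the right is at least $\exp(-(J(\eta)+o(1))a^2/\e)$. By Lemma \ref{osc}, the second is negligible when $j$ is large.

For the upper bound, let $F$ be uniformly closed and let $L<\inf_FJ$. The compact set $\{J\le L\}$ is at a distance greater than $3\delta$ from $F$, for some $\delta>0$. For large $j$, we have $\|\Pi_j\eta-\eta\|_\infty\le\delta$ throughout this set. If $X^\e\in F$ and $\|X^\e-\Pi_jX^\e\|_\infty\le\delta$, then $\Pi_jX^\e$ is at distance at least $\delta$ from $\Pi_j\{J\le L\}$. On the closed set of such polygonal paths, $J_j\ge L$. Together with Lemma \ref{osc}, this gives $\limsup_{\e\to0}\e a^{-2}\log\P(X^\e\in F)\le-L$.

If $\beta(\e)=o(a)$, the two centerings differ by a deterministic path that tends uniformly to $0$, so they satisfy the same principle. Conversely, suppose both satisfy it. Since $J$ is good and vanishes only at $0$, both normalized processes tend uniformly to $0$ in probability. Hence $\beta(\e)/a\to0$.
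\end{proof}

\end{document}
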